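\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}


\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The noncommutative unitary sigma model]{Finite energy solutions of the noncommutative unitary sigma model}
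\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all solutions of finite energy of the $U(n)$ sigma model on the Moyal plane. Each of them is a finite product of unitons, has energy in $8\pi\mathbb{Z}$, has a limit at infinity, and is given by an explicit formula in terms of a module of polynomials. For $n\geq2$, factorization and quantization of the energy were known for finite rank perturbations of constants, a class that excludes the basic nonabelian solitons. The proofs rest on two facts about projections whose commutators with the ladder operators of the harmonic oscillator are Hilbert--Schmidt: their charge is an integer, and the holomorphic ones are algebraic.
\end{abstract}

\maketitle

\section{Introduction}

Harmonic maps of finite energy from the plane into the unitary group $U(n)$ are completely understood. They extend smoothly to the sphere \cite{Sacks-Uhlenbeck}, they are finite products of elementary factors called unitons \cite{Uhlenbeck}, their energy is quantized \cite{Valli}, and they come from rational curves in Grassmannians \cite{Segal}.

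On the Moyal plane, functions are replaced by operators and derivatives by commutators with the ladder operators of the harmonic oscillator. The resulting sigma model was studied by O. Lechtenfeld and A. D. Popov \cite{Lechtenfeld-Popov}. In \cite[\S\S2.3--2.4]{DLP}, A. V. Domrin, O. Lechtenfeld and S. Petersen left open the description of its solutions, of the Hermitian (or Grassmannian) ones, and even of the general solution of the first order BPS equation. Domrin \cite{Domrin} then proved the theorems of Uhlenbeck and Valli for solutions of \emph{finite type}, that is, for finite rank perturbations of constant matrices. When $n\geq2$ this is a severe restriction: the deformation of the simplest map $S^2\to\C P^1$ is not of finite type, see Remark \ref{Rem:example}.

Here we answer these questions for every $n$, assuming only that the energy is finite.

Let $\cH=\cH_n$ be the Bargmann--Fock space of entire functions $f:\C\to\C^n$ with
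$$\norm{f}^2=\int_\C\abs{f(z)}^2e^{-\abs{z}^2}\,dm(z)<\infty,\qquad dm=\pi^{-1}dx\,dy.$$
The ladder operators $a=d/dz$ and $a^\ast=z$ have a common domain $\cD$, for which polynomials are a core, and
\begin{equation}\label{CCR}
\norm{a^\ast f}^2=\norm{af}^2+\norm{f}^2,\qquad f\in\cD.
\end{equation}
Commutators of $a$ or $a^\ast$ with bounded operators are understood as sesquilinear forms on polynomials. We write $\Sch_q$ for the Schatten classes, $\norm{\cdot}_2$ for the Hilbert--Schmidt norm, and
$$\cW=\cW_n=\{X\hbox{ bounded on }\cH:[a,X],[a^\ast,X]\in\Sch_2\}.$$

\begin{defn}
A \emph{solution} is a unitary operator $\Phi$ on $\cH$ such that $[a,\Phi]\in\Sch_2$ and
\begin{equation}\label{equation}
[a^\ast,\Phi^\ast[a,\Phi]]+[a,\Phi^\ast[a^\ast,\Phi]]=0.
\end{equation}
Its energy is $2\pi\norm{[a,\Phi]}_2^2=8\pi e(\Phi)$, where
$$e(\Phi)=\norm{A}_2^2,\qquad A=\tfrac12\Phi^\ast[a,\Phi].$$
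A \emph{uniton} for $\Phi$ is an orthogonal projection $P\in\cW$ such that, with $P^\perp=1-P$,
\begin{equation}\label{uniton}
P^\perp AP=0,\qquad P^\perp(a^\ast+A^\ast)P=0.
\end{equation}
\end{defn}

The \emph{charge} of a projection $P\in\cW$ is defined, as in \cite{DLP}, by
$$Q(P)=\norm{P^\perp a^\ast P}_2^2-\norm{P^\perp aP}_2^2.$$
This is our first main result.

\

\noindent{\bf Theorem A.}
\textit{Let $\Phi$ be a solution.
\begin{enumerate}[({A}1)]
\item There are a constant matrix $U\in U(n)$ and projections $P_1,\ldots,P_m$ such that
$$\Phi=U(P_1-P_1^\perp)\cdots(P_m-P_m^\perp).$$
Each partial product $\Phi_j=U(P_1-P_1^\perp)\cdots(P_j-P_j^\perp)$ is a solution, and $P_j$ is a uniton for $\Phi_{j-1}$ whose charge is a negative integer.
\item $e(\Phi)=-\sum_jQ(P_j)$. In particular, the energy is an integer multiple of $8\pi$, and $m\leq e(\Phi)$.
\item If $\Phi$ is Hermitian, the factors can be chosen so that every $\Phi_j$ is Hermitian and $P_j$ commutes with $\Phi_{j-1}$.
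\end{enumerate}}

\

To list the solutions we need some algebra. For a $\C[z]$-submodule $\cM\subset\C^n[z]$, let $\cM_l$ be the space of its elements of degree at most $l$. The leading coefficients in degree $l$ span a space that increases with $l$. Hence there are integers $r,d\geq0$ such that
$$\dim\cM_l=r(l+1)-d\qquad\hbox{for large }l.$$
We put $\deg\cM=d$. A subspace $\cM$ of $\cR=\C^n[z,\lambda]$ will be called \emph{admissible} if it contains $\lambda^m\cR$ for some $m$ and is invariant under $z$, $\lambda$ and $\lambda\,\partial/\partial z$. Its elements of degree less than $m$ in $\lambda$ form a submodule of $\C^{nm}[z]$. The degree of this submodule does not depend on $m$, and we denote it by $\deg\cM$.

Let $\Pi$ be the projection onto the closure of $\cM$ in the Hardy space $\cK=\bigoplus_{j\geq0}\lambda^j\cH$. Let $\Pi_{jk}$ be its matrix entries, taken to be zero if an index is negative, and set
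\begin{equation}\label{loop}
E_\lambda=\sum_{j,k=0}^m\lambda^j\left(\Pi_{jk}-\Pi_{j-1,k-1}\right),\qquad\Phi_\cM=E_{-1}.
\end{equation}

\

\noindent{\bf Theorem B.}
\textit{\begin{enumerate}[({B}1)]
\item If $\cM$ is admissible, then $\Phi_\cM$ is a solution and $e(\Phi_\cM)=\deg\cM$.
\item Every solution is of the form $U\Phi_\cM$, with $U\in U(n)$ and $\cM$ admissible.
\item The Hermitian solutions are exactly the operators $U\Phi_\cM$ with $U=U^\ast$ and $\cM$ invariant under $f(z,\lambda)\mapsto Uf(z,-\lambda)$.
\item Taking closures gives a bijection between the submodules of $\C^n[z]$ and the ranges of the projections $P\in\cW$ that solve the first order equation $P^\perp a^\ast P=0$.
\end{enumerate}}

\

The projections in \textit{(B4)} will be called \emph{holomorphic}. Their complements are the BPS projections of \cite{DLP}. Admissible subspaces are easy to produce: choose $m$ and finitely many $f_i\in\cR$, and take the $\C[z,\lambda]$-module generated by $\lambda^m\cR$ and the vectors $(\lambda\partial_z)^kf_i$. Different choices may give the same solution.

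Our last result is the counterpart of the removable singularity theorem, and it links the model to the commutative one. Let $T_\psi$ be the Toeplitz operator on $\cH$ with matrix symbol $\psi$. For $\varphi:S^2=\C\cup\{\infty\}\to U(n)$ put $e(\varphi)=\frac14\int\norm{\partial\varphi}_2^2\,dm$.

\

\noindent{\bf Theorem C.}
\textit{For every solution $\Phi$ there is a harmonic map $\varphi:S^2\to U(n)$ such that $\Phi-T_\varphi\in\Sch_2$ and $e(\Phi)-e(\varphi)$ is a nonnegative integer. In particular, $\Phi-\varphi(\infty)\in\Sch_q$ for all $q>2$. Every harmonic map $S^2\to U(n)$ occurs in this way for some $\Phi$ with $e(\Phi)=e(\varphi)$.}

\

The classical proofs begin by compactifying the plane, after which degrees of bundles and Liouville's theorem are available. We have no such starting point, and the behavior at infinity is obtained only at the end. Section \ref{Section:Projections} contains the two substitutes: Proposition \ref{Prop:integer} shows that the charge is always an integer, and Proposition \ref{Prop:algebraic} shows that holomorphic projections are algebraic. Section \ref{Section:Operators} introduces the operators attached to a solution. The main theorems are proved in Section \ref{Section:Proofs}, where the essential step is that the kernel or the range of $A$ is a uniton that lowers the energy. Some auxiliary lemmas are postponed to Section \ref{Section:Lemmas}.

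Several ingredients are borrowed. The formalism of Section \ref{Section:Operators} is that of \cite{Uhlenbeck} and \cite{Segal}, and it was carried to the Moyal plane in \cite{Lechtenfeld-Popov,Domrin}. Induction on the energy is G. Valli's idea \cite{Valli}. Kernels and images of $A$ serve as unitons in the classical theory, see \cite{Uhlenbeck,Wood}. We reach them by degenerating a graph, as in MacPherson's graph construction \cite{BFM}. The counting in Lemma \ref{Lem:module} follows the proof of the Berger--Shaw theorem \cite{Berger-Shaw}.

The case $n=1$ has a literature of its own, see \cite{Domrin moduli,Domrina,Komlov}. Theorem A implies that all its solutions are of finite type (Remark \ref{Rem:scalar}). Since the results of \cite{Domrina} are already phrased for solutions of finite energy, we claim no priority in that case. As far as we know, the three theorems are new for $n\geq2$.

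All projections below are orthogonal, and $C$ denotes a constant that may vary. We shall use freely that $\cW$ is an inverse closed Banach $\ast$-algebra whose elements preserve $\cD$, see Lemma \ref{Lem:algebra}.

\section{Two results on projections}\label{Section:Projections}

For a projection $P\in\cW$ we write $\beta=P^\perp aP$ and $\gamma=PaP^\perp$. Both are Hilbert--Schmidt, and
$$[a,P]=\beta-\gamma,\qquad Q(P)=\norm{\gamma}_2^2-\norm{\beta}_2^2=-Q(P^\perp).$$
The charge is continuous in $\cW$ and additive under direct sums.

\begin{prop}\label{Prop:integer}
The charge of every projection $P\in\cW$ is an integer. If $P$ has finite rank, then $Q(P)=\rank P$.
\end{prop}

\begin{proof}
Let $M$ be the range of $P$ and $V=\beta+\gamma$. The operator $a-V$ is closed on $\cD$, its adjoint is $a^\ast-V^\ast$, and it commutes with $P$. Let $b$ be its restriction to $M$. For $f\in M\cap\cD$ we have the orthogonal decompositions $af=bf+\beta f$ and $a^\ast f=b^\ast f+\gamma^\ast f$. Thus \eqref{CCR} gives, on $M$,
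\begin{equation}\label{bb}
bb^\ast=b^\ast b+1+S,\qquad S=\beta^\ast\beta-\gamma\gamma^\ast\in\Sch_1,\qquad\tr S=-Q(P).
\end{equation}
If $\dim M<\infty$, it suffices to take traces. Assume that $\dim M=\infty$.

The embedding $\cD\subset\cH$ is compact, so $b^\ast b$ and $bb^\ast$ have compact resolvents. Let $\mu_1\leq\mu_2\leq\cdots$ be the eigenvalues of $b^\ast b$, put $\mu_j=0$ for $j\leq0$, and let $r=\dim\ker b-\dim\ker b^\ast$. The two operators have the same nonzero eigenvalues, so the $j$-th eigenvalue of $bb^\ast$ is $\mu_{j+r}$. By \eqref{bb} and Lemma \ref{Lem:trace},
$$\sum_{j\geq1}(\mu_{j+r}-\mu_j-1)=-Q(P),$$
and the series converges absolutely. This forces $r\geq1$. Since $\mu_1=\cdots=\mu_r=0$, summation along residue classes modulo $r$ shows that the limits $\theta_i=\lim_{l\to\infty}(\mu_{i+rl}-l)$ exist and that
$$-Q(P)=\theta_1+\cdots+\theta_r.$$

Suppose that some $\theta_i$ is not an integer. Then, for large $l$, the numbers $\nu_l=\mu_{i+rl}$ stay at a positive distance from $\mathbb{Z}$, and $\nu_l\leq2l$. Take orthonormal vectors $f_l$ with $b^\ast bf_l=\nu_lf_l$. The vectors $g_l=\nu_l^{-1/2}bf_l$ are orthonormal as well. Let $h$ be a normalized monomial of degree $k$, so that $a^\ast ah=kh$. From $a^\ast bf_l=\nu_lf_l+V^\ast bf_l$ and $bf_l=af_l-Vf_l$ we get
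$$(k-\nu_l)\langle f_l,h\rangle=\langle Vf_l,ah\rangle+\nu_l^{1/2}\langle V^\ast g_l,h\rangle.$$
The vectors $k^{-1/2}ah$, $k\geq1$, are orthonormal, and $(k+\nu_l)/(k-\nu_l)^2\leq Cl$ for all $k$. Summing squares over $h$ we find
$$1\leq Cl\left(\norm{Vf_l}^2+\norm{V^\ast g_l}^2\right).$$
This is impossible, because $V\in\Sch_2$ and $\sum1/l=\infty$.
\end{proof}

\begin{rem}\label{Rem:homotopy}
Let $P\in\cW$ be a projection with range $M$, and let $g_t$ be a continuous path in $\cW$ such that each $g_t$ is bounded below on $M$. The projection onto $g_tM$ is
$$g_tP\left(Pg_t^\ast g_tP+P^\perp\right)^{-1}Pg_t^\ast.$$
It depends continuously on $t$ in $\cW$. By Proposition \ref{Prop:integer}, its charge does not depend on $t$.
\end{rem}

If $L$ is a holomorphic map from $S^2$ to a Grassmannian of subspaces of $\C^n$, we denote by $\cM_L$ the module of polynomials $f$ with $f(w)\in L(w)$ for all $w\in\C$, and by $p(w)$ the projection onto $L(w)$. By the Birkhoff--Grothendieck theorem (see also \cite{Forney}), $\cM_L$ has a basis $q_1,\ldots,q_r$, of degrees $d_1,\ldots,d_r$, whose values form a basis of $L(w)$ at every $w\in\C$ and whose leading coefficients form a basis of $L(\infty)$. Moreover,
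\begin{equation}\label{degree}
\deg\cM_L=\sum_id_i=\deg L=\int_\C\norm{\partial p}_2^2\,dm.
\end{equation}

\begin{prop}\label{Prop:algebraic}
Let $P\in\cW$ be a holomorphic projection with range $M$.
\begin{enumerate}[(a)]
\item $\cM=M\cap\C^n[z]$ is a submodule of $\C^n[z]$, and it is the only one whose closure is $M$.
\item There is a holomorphic map $L$ from $S^2$ to a Grassmannian such that $\cM$ has finite codimension in $\cM_L$, and $P-T_p\in\Sch_2$.
\item $\norm{[a,P]}_2^2=-Q(P)=\deg\cM=\deg L+\dim(\cM_L/\cM)$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $P\neq0$. Here $\gamma=0$, so $[a,P]=\beta=\beta P$. We use the coherent states $\kappa_w:\C^n\to\cH$ of Lemma \ref{Lem:coherent}. The matrix $k(w)=\kappa_w^\ast P\kappa_w$ satisfies $0\leq k\leq1$, and its range is $M(w)=\{f(w):f\in M\}$. We also have
\begin{equation}\label{eigen}
(a-\bar w)P\kappa_w=\beta P\kappa_w.
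\end{equation}
By Lemma \ref{Lem:coherent} and \eqref{eigen},
\begin{equation}\label{integrable}
\int\tr(k-k^2)\,dm\leq\norm{\beta}_2^2,\qquad\int\norm{\partial k}_2^2\,dm\leq\norm{\beta}_2^2.
\end{equation}

\emph{Step 1: a spectral gap.} Let $k(w)v=\sigma v$, with $\sigma>0$ and $\abs{v}=1$. The unit vector $f=\sigma^{-1/2}P\kappa_wv$ satisfies $\abs{\kappa_w^\ast f}^2=\sigma$ and $(a-\bar w)f=\beta f$. By \eqref{Poincare}, $1-\sigma\leq\norm{\beta f}^2$. For $g\in\cD$ we have
$$\abs{w}\abs{\langle f,g\rangle}\leq\norm{a^\ast g}+\norm{\beta}\norm{g}.$$
So these vectors tend weakly to zero as $w\to\infty$, whatever the choice of $v$. As $\beta$ is compact, there is $\rho$ such that the spectrum of $k(w)$ lies in $\{0\}\cup[1/2,1]$ for $\abs{w}>\rho$. In this region the rank $r$ of $k(w)$ is constant, and $r\geq1$ because $M\neq0$.

\emph{Step 2: the curve $L$.} Choose $f_1,\ldots,f_r\in M$ whose values are independent at some point of $\{\abs{w}>\rho\}$. After removal of the common zeros of its components, $f_1\wedge\cdots\wedge f_r$ defines a holomorphic map $L$ from $\C$ to the Grassmannian of $r$-planes. We have $L(w)=M(w)$ for $\abs{w}>\rho$, and $M(w)\subset L(w)$ for all $w$ by analytic continuation.

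For $\abs{w}>\rho$ the projection onto $L(w)$ is $p=\min(2k,1)$. This is a Lipschitz function of $k$, so \eqref{integrable} gives $\partial p\in L^2(\C)$. Thus $L$ has finite area, its Ahlfors--Shimizu characteristic is $O(\log R)$, and $L$ is rational. Step 1 also gives $\tr(p-k)\leq2\tr(k-k^2)$ for $\abs{w}>\rho$, whence
\begin{equation}\label{p-k}
\int\tr(p-k)\,dm<\infty.
\end{equation}

\emph{Step 3: density of polynomials.} Let $M_L$ be the closed subspace of all $f\in\cH$ with $f(w)\in L(w)$ for every $w$. Such an $f$ equals $\sum g_iq_i$ with $g_i$ entire, and $\norm{f}^2$ is comparable to
$$\sum_i\int\abs{g_i(z)}^2(1+\abs{z})^{2d_i}e^{-\abs{z}^2}\,dm(z).$$
The weights are radial, so the Taylor series of the $g_i$ converge in these norms. Hence $\cM_L$ is dense in $M_L$.

Let $P_L\geq P$ be the projection onto $M_L$. The matrix $\kappa_w^\ast P_L\kappa_w$ is at most $1$ and has its range in $L(w)$, so it is at most $p(w)$. By \eqref{p-k}, $\tr(P_L-P)<\infty$, that is, $M$ has finite codimension in $M_L$. A dense subspace meets a closed subspace of finite codimension in a dense subset of the latter. Therefore $\cM=M\cap\cM_L$ is dense in $M$, and it has finite codimension in $\cM_L$. It is a submodule because $P^\perp a^\ast P=0$.

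Next, $P-T_p=\int(P\kappa_w-\kappa_wp(w))\kappa_w^\ast\,dm$ and $\norm{P\kappa_w-\kappa_wp(w)}_2^2=\tr(p-k)(w)$. So $P-T_p\in\Sch_2$ by \eqref{p-k} and Lemma \ref{Lem:coherent}. This proves \textit{(b)}. Since $p(w)-p_\infty=O(1/\abs{w})$, where $p_\infty=p(\infty)$, it also follows that $P-p_\infty$ is compact.

\emph{Step 4: the degree.} Let $\cM'$ be any submodule whose closure is $M$. Its values fill $L(w)$ for $\abs{w}>\rho$, so it has rank $r$ and finite codimension in $\cM_L$. Put $d=\deg\cM'$.

The matrix $p_\infty$ is injective on $L(w)$ for large $w$, hence on $M$. Its restriction to $M$ is a compact perturbation of the inclusion, so it is bounded below. It also preserves the degree of every element of $\cM_L$. Therefore $p_\infty\cM'$ is a submodule of codimension $d$ in $L(\infty)[z]$. Such a submodule is defined by $d$ independent conditions on jets at finitely many points, and these conditions are continuous on $\cH$. Thus its closure $p_\infty M$ has codimension $d$ in $p_\infty\cH\cong\cH_r$. By Proposition \ref{Prop:integer}, the projection onto $p_\infty M$ has charge $-d$.

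Remark \ref{Rem:homotopy}, applied to $g_t=p_\infty+tp_\infty^\perp$, $0\leq t\leq1$, now gives $Q(P)=-\deg\cM'$. Finally, \eqref{degree} implies that $\deg\cM'=\deg L+\dim(\cM_L/\cM')$. So $\cM'\subset\cM$ have the same codimension in $\cM_L$, and they coincide. This completes \textit{(a)} and \textit{(c)}.
\end{proof}

\section{The operators attached to a solution}\label{Section:Operators}

\subsection*{The connection: $a_\lambda$}

Let $\Phi$ be unitary with $[a,\Phi]\in\Sch_2$. Then $\Phi$ and $\Phi^\ast$ preserve $\cD$ and $\Phi^\ast a\Phi=a+2A$. Taking adjoints, $\Phi^\ast a^\ast\Phi=a^\ast+2A^\ast$, so $\Phi\in\cW$. Put
$$a_\lambda=a+(1-\bar\lambda)A,\qquad\abs{\lambda}=1.$$

\begin{prop}\label{Prop:connection}
$\Phi$ is a solution if and only if every $a_\lambda$ satisfies \eqref{CCR}. In that case $A\in\cW$, and $A$ commutes with $a^\ast+A^\ast$ on $\cD$.
\end{prop}

\begin{proof}
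Consider the form $Z=[A,a^\ast+A^\ast]$ on $\cD$. Since $\abs{1-\lambda}^2=2\operatorname{Re}(1-\lambda)$,
$$\norm{a_\lambda^\ast f}^2-\norm{a_\lambda f}^2-\norm{f}^2=2\operatorname{Re}\left[(1-\bar\lambda)Z(f,f)\right].$$
The left hand side vanishes at $\lambda=-1$, because $a_{-1}=\Phi^\ast a\Phi$. Thus $Z+Z^\ast=0$. Equation \eqref{equation} reads $[a^\ast,A]+[a,A^\ast]=0$, that is, $Z=Z^\ast$. So both conditions in the statement amount to $Z=0$. In that case $[a^\ast,A]=[A,A^\ast]\in\Sch_2$, and $A\in\cW$ by Lemma \ref{Lem:elliptic}.
\end{proof}

\subsection*{The uniton factors: $P+\lambda P^\perp$}

\begin{prop}\label{Prop:factor}
Let $P$ be a uniton for a solution $\Phi$. Then $\widetilde\Phi=\Phi(P-P^\perp)$ is a solution, $P^\perp$ is a uniton for $\widetilde\Phi$, and
$$e(\widetilde\Phi)=e(\Phi)-Q(P).$$
The connection of $\widetilde\Phi$ is $(P+\lambda P^\perp)^\ast a_\lambda(P+\lambda P^\perp)$.
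\end{prop}

\begin{proof}
We write operators in block form with respect to $P$ and $P^\perp$. By \eqref{uniton}, $A$ has the first of the following forms, and we define $\widetilde A$ by the second:
$$A=\begin{pmatrix}A_1&-\gamma\\0&A_2\end{pmatrix},\qquad\widetilde A=\begin{pmatrix}A_1&0\\-\beta&A_2\end{pmatrix}.$$
The off-diagonal blocks of $a_\lambda$ are $\bar\lambda\gamma$ and $\beta$. Conjugation by $P+\lambda P^\perp$ turns them into $\gamma$ and $\bar\lambda\beta$. Hence it turns $a_\lambda$ into $a+(1-\bar\lambda)\widetilde A$. Taking $\lambda=-1$ we see that $\widetilde A$ is the operator attached to $\widetilde\Phi$, which is a solution by Proposition \ref{Prop:connection}. The other two assertions can be read from the matrices.
\end{proof}

\subsection*{The loop of an admissible subspace: $E_\lambda$}

We regard $\cK$ as a subspace of $L^2(S^1;\cH)$, with projection $\Pi_+$. Let $\cE$ be the space of Laurent polynomials in $\lambda$ with coefficients in $\cD$.

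\begin{prop}\label{Prop:loop}
Let $\cM$ be admissible, with closure $W$. The loop \eqref{loop} is the only polynomial loop of unitary operators with $W=E\cK$ and $E_1=1$. Its coefficients belong to $\cW$, and there is $A\in\Sch_2$ such that
\begin{equation}\label{extended}
E_\lambda^\ast aE_\lambda=a+(1-\bar\lambda)A,\qquad\norm{A}_2^2=\deg\cM.
\end{equation}
\end{prop}

\begin{proof}
We have $W=M\oplus\lambda^m\cK$, where $M\subset\cH_{nm}$ is the closure of a submodule. By Lemma \ref{Lem:module}, the projection $P$ onto $M$ belongs to $\cW_{nm}$ and is holomorphic. In particular, all $\Pi_{jk}$ belong to $\cW$.

The space $\cN=W\ominus\lambda W$ consists of polynomials in $\lambda$ of degree at most $m$. The Wold decomposition gives
$$W=\bigoplus_{j\geq0}\lambda^j\cN,\qquad L^2(S^1;\cH)=\bigoplus_{j\in\mathbb{Z}}\lambda^j\cN.$$
By orthogonality of the summands, each evaluation $\ev_\lambda:\cN\to\cH$ is an isometry. It is onto, since a constant function has only finitely many components in the second sum. So $E_\lambda=\ev_\lambda\ev_1^\ast$ is unitary, $E_1=1$ and $W=E\cK$. The projection onto $\cN$ is $\Pi-\lambda\Pi\bar\lambda$, which yields \eqref{loop}. If $E'$ is another unitary loop with $E'\cK=W$, then $E^\ast E'$ and its adjoint both preserve $\cK$, so $E^\ast E'$ is constant. This gives uniqueness.

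Let $f\in W\cap\cE$. Then $a^\ast f\in W$, because $P$ is holomorphic. Also,
$$(1-\Pi)\lambda af=(1-\Pi)\lambda[a,\Pi]f.$$
The operator on the right is bounded and vanishes on $\cM$, hence on $W$. So $\lambda af\in W$.

Write $E_\lambda^\ast aE_\lambda=a+Y_\lambda$, where $Y_\lambda=E_\lambda^\ast[a,E_\lambda]$ is a Laurent polynomial with coefficients in $\Sch_2$. We apply the two invariance properties to $f=Eh$, with $h\in\cD$ independent of $\lambda$. They show that $Y_\lambda^\ast$ and $\lambda Y_\lambda$ contain no negative powers of $\lambda$. As $Y_\lambda$ vanishes at $\lambda=1$, it equals $(1-\bar\lambda)A$ for some $A\in\Sch_2$.

Finally, for $g=\sum_{j\geq0}\lambda^jg_j\in\cE$,
$$(1-\Pi)aEg=E(1-\Pi_+)(a+A-\bar\lambda A)g=-\bar\lambda EAg_0.$$
Thus $\norm{A}_2^2=\norm{P^\perp aP}_2^2$, which equals $\deg\cM$ by Proposition \ref{Prop:algebraic}.
\end{proof}

\section{Proofs of the main results}\label{Section:Proofs}

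\subsection{A uniton that lowers the energy}

\begin{thm}\label{Thm:lower}
Let $\Phi$ be a solution with $A\neq0$. Let $K$ and $I$ be the projections onto the kernel of $A$ and onto the closure of its range. Then $K$ and $I$ are unitons for $\Phi$, and at least one of them has positive charge.
\end{thm}

\begin{proof}
For $t\geq0$, let $G_t$ be the projection in $\cH\oplus\cH=\cH_{2n}$ onto the graph of $tA$:
$$G_t=\begin{pmatrix}R_t&tR_tA^\ast\\tAR_t&t^2AR_tA^\ast\end{pmatrix},\qquad R_t=(1+t^2A^\ast A)^{-1}.$$
Since $A\in\cW$, Remark \ref{Rem:homotopy} applies to the path $(u,v)\mapsto(u,v+tAu)$. It gives $G_t\in\cW_{2n}$ and $Q(G_t)=Q(G_0)=0$.

We let $A$ act diagonally on $\cH\oplus\cH$. Both $A$ and $a^\ast+A^\ast$ commute with $A$ on $\cD$, so they map the vectors $(u,tAu)$, $u\in\cD$, into the graph. This says that $G_t$ is a uniton for $\Phi\oplus\Phi$. Hence
$$[a,G_t]=\beta_t+\delta_t,\qquad\beta_t=G_t^\perp aG_t,\qquad\delta_t=-G_taG_t^\perp=G_tAG_t^\perp.$$
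As the charge vanishes, $\norm{\beta_t}_2=\norm{\delta_t}_2$. Consequently $[a,G_t]$ is bounded in $\Sch_2$, uniformly in $t$.

By the polar decomposition of $A$, the projections $G_t$ converge strongly to $G=K\oplus I$ as $t\to\infty$. It follows that $G\in\cW_{2n}$, that $[a,G_t]\to[a,G]$ weakly in $\Sch_2$, and that $\delta_t\to\delta=GAG^\perp$ in the norm of $\Sch_2$. So $\beta_t$ converges weakly to $\beta=[a,G]-\delta$. From $\beta_t=G_t^\perp\beta_tG_t$ we get $\beta=G^\perp\beta G$. Therefore
$$G^\perp aG=\beta,\qquad GaG^\perp=-GAG^\perp.$$
Since also $G^\perp AG=0$, both $K$ and $I$ are unitons. Moreover,
\begin{align*}
Q(K)+Q(I)&=\norm{\delta}_2^2-\norm{\beta}_2^2=\lim_{t\to\infty}\norm{\beta_t}_2^2-\norm{\beta}_2^2=\lim_{t\to\infty}\norm{\beta_t-\beta}_2^2\\
&=\lim_{t\to\infty}\norm{[a,G_t-G]}_2^2\geq\limsup_{t\to\infty}\norm{[a,R_t-K]}_2^2.
\end{align*}
If $A$ has infinite rank, the last quantity is positive by Lemma \ref{Lem:neck}. If $A$ has finite rank, then $Q(I)=\rank A>0$.
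\end{proof}

\subsection{Proof of Theorem A}

If $A=0$, then $\Phi$ commutes with $a$ and $a^\ast$. It preserves the constants and commutes with multiplication by $z$, so it is a constant matrix.

If $A\neq0$, let $P$ be a uniton of positive charge given by Theorem \ref{Thm:lower}. By Propositions \ref{Prop:integer} and \ref{Prop:factor}, $\widetilde\Phi=\Phi(P-P^\perp)$ is a solution and $e(\Phi)-e(\widetilde\Phi)=Q(P)$ is a positive integer. The energy is nonnegative, so after finitely many steps we reach a constant. Each step can be reversed: $\Phi=(-\widetilde\Phi)(P^\perp-P)$, and $P^\perp$ is a uniton for $-\widetilde\Phi$ with charge $-Q(P)$. Absorbing the signs into the constant, we obtain \textit{(A1)} and \textit{(A2)}.

If $\Phi=\Phi^\ast$, the identity $2A=\Phi a\Phi-a$ shows that $\Phi A\Phi=-A$. Then $K$ and $I$ commute with $\Phi$. So $\widetilde\Phi$ is Hermitian and commutes with $P$, and \textit{(A3)} follows by induction.

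\begin{rem}\label{Rem:scalar}
In the proof of Proposition \ref{Prop:integer}, the indices $r$ of $P$ and $P^\perp$ add up to the index of $a-V$, which is $n$. We saw that $r\geq1$ if the rank is infinite. Hence, for $n=1$, every projection in $\cW$ has finite rank or finite corank. In Theorem A we then have $\rank P_j^\perp=-Q(P_j)$, and so $\rank(\Phi-U)\leq e(\Phi)$.
\end{rem}

\subsection{Proof of Theorem B}

Part \textit{(B4)} is contained in Proposition \ref{Prop:algebraic} and Lemma \ref{Lem:module}. For \textit{(B1)}, take $\lambda=-1$ in \eqref{extended} to see that $A$ is the operator attached to $\Phi_\cM$. Every $a_\lambda$ is unitarily equivalent to $a$, so Proposition \ref{Prop:connection} applies.

Let us prove \textit{(B2)}. We factor $\Phi$ as in Theorem A and put
$$E_\lambda=(P_1+\lambda P_1^\perp)\cdots(P_m+\lambda P_m^\perp),\qquad W=E\cK.$$
Then $E_1=1$, $\Phi=UE_{-1}$, and $E_\lambda^\ast aE_\lambda=a_\lambda$ by Proposition \ref{Prop:factor}. As $\lambda^mE_\lambda^\ast$ is a polynomial, $W=M\oplus\lambda^m\cK$ for some closed $M\subset\cH_{nm}$. The entries of the projection $E\Pi_+E^\ast$ are finite sums of products of elements of $\cW$. So the projection $P$ onto $M$ belongs to $\cW_{nm}$. The identities
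$$a^\ast E=E\left(a^\ast+(1-\lambda)A^\ast\right),\qquad\lambda aE=E\left(\lambda a+(\lambda-1)A\right)$$
show that $a^\ast$ and $\lambda a$ map $W\cap\cE=E(\cK\cap\cE)$ into $W$. In particular, $P$ is holomorphic. By Proposition \ref{Prop:algebraic}, $\cM=W\cap\cR$ is dense in $W$, and it is admissible by what we have just shown. The uniqueness in Proposition \ref{Prop:loop} gives $E_{-1}=\Phi_\cM$.

For \textit{(B3)}, let $\Phi$ be Hermitian and use the factorization in \textit{(A3)}. Then $U=U^\ast$, and induction on the number of factors gives
$$UE_{-\lambda}=E_\lambda\Phi.$$
Hence $W$ and $\cM$ are invariant under $f(\lambda)\mapsto Uf(-\lambda)$. Conversely, assume that $U=U^\ast$ and that $\cM$ is invariant under this involution. Then $UE_{-\lambda}\cK=W$, so $UE_{-\lambda}=E_\lambda X$ with $X$ independent of $\lambda$. At $\lambda=1$ we get $X=U\Phi_\cM$. At $\lambda=-1$ we get $U=\Phi_\cM X$, that is, $X^2=1$. Thus the unitary $U\Phi_\cM$ is Hermitian.

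\subsection{Proof of Theorem C}

We recall the classical theory, see \cite{Uhlenbeck,Segal}. Let $H^2=H^2(S^1;\C^n)$, and identify $\C^{nm}$ with $H^2\ominus\lambda^mH^2$. Let $L$ be a holomorphic map from $S^2$ to a Grassmannian of $\C^{nm}$, and put $\widehat L=L\oplus\lambda^mH^2$. Assume that $\lambda$ and $\lambda\partial$ map local holomorphic sections of $\widehat L$ into $\widehat L$. Then $\widehat L(w)=\varepsilon(w)H^2$ for a unique unitary loop $\varepsilon_\lambda(w)$ with $\varepsilon_1=1$, the map $\varphi_L=\varepsilon_{-1}$ is harmonic, and
$$\varepsilon_\lambda^{-1}\partial\varepsilon_\lambda=\tfrac12(1-\bar\lambda)\varphi_L^{-1}\partial\varphi_L.$$
Every harmonic map $S^2\to U(n)$ is $U\varphi_L$ for some such $L$ and some $U\in U(n)$.

As in Proposition \ref{Prop:loop}, $\varepsilon_\lambda(w)$ is given by \eqref{loop}, with $\Pi$ replaced by the projection $\widehat p(w)=\varepsilon\Pi_+\varepsilon^{-1}$ onto $\widehat L(w)$. Differentiating this projection we find $\norm{\partial p}_2=\frac12\norm{\partial\varphi_L}_2$. So $e(\varphi_L)=\deg L$, by \eqref{degree}.

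Now let $\Phi=U\Phi_\cM$, and let $L$ be the curve that Proposition \ref{Prop:algebraic} attaches to the elements of $\cM$ of degree less than $m$ in $\lambda$. Their values fill $L(w)$ for all but finitely many $w$. So $L$ inherits from $\cM$ the two invariance properties above. We have $\Pi_{jk}-T_{\widehat p_{jk}}\in\Sch_2$ for all $j,k$, and \eqref{loop} is linear in $\Pi$. Therefore $\Phi-T_\varphi\in\Sch_2$ for $\varphi=U\varphi_L$. By \textit{(B1)} and Proposition \ref{Prop:algebraic},
$$e(\Phi)-e(\varphi)=\deg\cM-\deg L$$
is a nonnegative integer. As $\varphi(w)-\varphi(\infty)=O(1/\abs{w})$, Lemma \ref{Lem:coherent} gives $\Phi-\varphi(\infty)\in\Sch_q$ for $q>2$.

Conversely, given $\varphi=U\varphi_L$, the space $\cM=\cM_L\oplus\lambda^m\cR$ is admissible and has degree $\deg L$. The solution $U\Phi_\cM$ has the required properties.

\begin{rem}\label{Rem:example}
Let $n=2$ and $\cM=(1,z)\C[z]+\lambda\cR$. Then $\Phi_\cM=2P-1$, where $P$ is the projection onto the graph of $a^\ast$, and $e(\Phi_\cM)=1$. The lower left entry of $P$ is $a^\ast(a^\ast a+2)^{-1}$, whose singular values are $\sqrt{k+1}/(k+2)$, $k\geq0$. So $\Phi_\cM$ is not of finite type, and the range $q>2$ in Theorem C is sharp.
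\end{rem}

\section{Auxiliary lemmas}\label{Section:Lemmas}

\begin{lem}\label{Lem:algebra}
If $X$ and $[a,X]$ are bounded, then $X$ and $X^\ast$ preserve $\cD$, and $[a^\ast,X^\ast]=-[a,X]^\ast$. With the norm $\norm{X}+\norm{[a,X]}_2+\norm{[a^\ast,X]}_2$, the space $\cW$ is a Banach $\ast$-algebra. If $X\in\cW$ is invertible on $\cH$, then $X^{-1}\in\cW$.
\end{lem}

\begin{proof}
The identity $\langle Xf,a^\ast g\rangle-\langle Xaf,g\rangle=\langle[a,X]f,g\rangle$ extends from polynomials to $f,g\in\cD$. It shows that $Xf$ is in the domain of $a$ and that $X^\ast g$ is in the domain of $a^\ast$. The Leibniz rule follows, and completeness is clear. If $Y\in\cW$, then $\norm{[a,Y^k]}_2\leq k\norm{Y}^{k-1}\norm{[a,Y]}_2$, and likewise for $a^\ast$. So the Neumann series of $Y$ converges in $\cW$ when $\norm{Y}<1$. This covers positive invertible $X$, and in general $X^{-1}=(X^\ast X)^{-1}X^\ast$.
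\end{proof}

\begin{lem}\label{Lem:elliptic}
If $X\in\Sch_2$ and $[a^\ast,X]\in\Sch_2$, then $[a,X]\in\Sch_2$.
\end{lem}

\begin{proof}
The Bargmann transform identifies $\cH$ with $L^2(\mathbb{R};\C^n)$ and $\sqrt2\,a$ with $x+d/dx$. Let $u(x,y)$ be the square integrable kernel of $X$. The distribution kernels of $\sqrt2\,[a,X]$ and $\sqrt2\,[a^\ast,X]$ are $(x-y)u\pm(\partial_x+\partial_y)u$. After a Fourier transform in the variable $x+y$, they are the products of one function by two complex conjugate multipliers. So they have the same $L^2$ norm.
\end{proof}

The next lemma is the discrete case of the Lifshits--Krein trace formula.

\begin{lem}\label{Lem:trace}
Let $B\geq0$ be self-adjoint with compact resolvent, and let $S=S^\ast\in\Sch_1$. Denote by $\mu_j(t)$ the eigenvalues of $B+tS$ in increasing order. Then $\sum_j(\mu_j(1)-\mu_j(0))=\tr S$, with absolute convergence.
\end{lem}

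\begin{proof}
Each $\mu_j$ is Lipschitz. By Rellich's theorem \cite[Theorem VII.3.9]{Kato}, for all but countably many $t$ there is an orthonormal basis of eigenvectors $f_j(t)$ with $\mu_j'(t)=\langle Sf_j(t),f_j(t)\rangle$. For these $t$ we have $\sum_j\abs{\mu_j'(t)}\leq\norm{S}_1$ and $\sum_j\mu_j'(t)=\tr S$. It remains to integrate over $[0,1]$.
\end{proof}

\begin{lem}\label{Lem:coherent}
Let $\kappa_wv=e^{z\bar w-\abs{w}^2/2}v$, for $w\in\C$ and $v\in\C^n$, so that $T_\psi=\int\kappa_w\psi(w)\kappa_w^\ast\,dm(w)$.
\begin{enumerate}[(a)]
\item $\kappa_w$ is an isometry, $\kappa_w^\ast f=e^{-\abs{w}^2/2}f(w)$, $a\kappa_w=\bar w\kappa_w$, and $\int\kappa_w\kappa_w^\ast\,dm=1$. Hence $\tr Y=\int\tr(\kappa_w^\ast Y\kappa_w)\,dm$ for $Y\geq0$, and $\norm{Y}_2^2=\int\norm{Y\kappa_w}_2^2\,dm$ for every $Y$.
\item For $X\in\cW$, $\partial_w(\kappa_w^\ast X\kappa_w)=\kappa_w^\ast[a,X]\kappa_w$.
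\item For $f\in\cD$,
\begin{equation}\label{Poincare}
\norm{f}^2-\abs{\kappa_w^\ast f}^2\leq\norm{(a-\bar w)f}^2.
\end{equation}
\item If $Y_w:\C^n\to\cH$ is a measurable family, then $\norm{\int Y_w\kappa_w^\ast\,dm}_2^2\leq\int\norm{Y_w}_2^2\,dm$. Also, $T_\psi\in\Sch_q$ if $\psi\in L^q(\C)$, $1\leq q<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Part \textit{(a)} is the reproducing property, and \textit{(b)} follows by differentiation. For $w=0$, \eqref{Poincare} says that $a^\ast a\geq1$ on the orthogonal complement of the constants. The general case follows by a Weyl translation. The first operator in \textit{(d)} is the isometry $f\mapsto\kappa_w^\ast f$ into $L^2(dm;\C^n)$, followed by the integral operator with kernel $Y_w$. The last assertion is obtained by interpolation between $q=1$ and $q=\infty$.
\end{proof}

\begin{lem}\label{Lem:module}
The projection $P$ onto the closure of a submodule $\cM\subset\C^n[z]$ belongs to $\cW$ and is holomorphic.
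\end{lem}

\begin{proof}
Let $F_l$ be the projection onto $\cM_l$, with $l$ so large that $\dim\cM_l=r(l+1)-d$ from $l$ on. Since $z\cM_l\subset\cM_{l+1}$, the operator
$$F_l^\perp a^\ast F_l=(F_{l+1}-F_l)a^\ast F_l$$
has rank at most $r$ and norm at most $\sqrt{l+1}$. As $Q(F_l)=\dim\cM_l$, we get
$$\norm{F_l^\perp aF_l}_2^2\leq r(l+1)-\dim\cM_l=d.$$
Let $\Sigma$ be the projection onto the polynomials of degree at most $J$. Then
$$\norm{F_laF_l^\perp\Sigma}_2^2\leq(l+1)\norm{(F_{l+1}-F_l)\Sigma}_2^2.$$
The right hand side tends to zero along a subsequence, because $\sum_l\norm{(F_{l+1}-F_l)\Sigma}_2^2<\infty$. Since $F_l\to P$ strongly, $\norm{\Sigma[a,P]\Sigma}_2^2\leq d$ for every $J$. Hence $P\in\cW$. The bounded operator $P^\perp a^\ast P$ vanishes on $\cM$, so it is zero.
\end{proof}

\begin{lem}\label{Lem:neck}
Let $A\in\cW\cap\Sch_2$ have infinite rank, and assume that the projection $K$ onto its kernel belongs to $\cW$. Then
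$$\limsup_{t\to\infty}\norm{\left[a,(1+t^2A^\ast A)^{-1}-K\right]}_2^2\geq\frac{3}{200}.$$
\end{lem}

\begin{proof}
Let $s_1\geq s_2\geq\cdots>0$ be the singular values of $A$, and let $u_j$ be corresponding orthonormal eigenvectors of $A^\ast A$. The Riesz projection of each nonzero eigenvalue belongs to $\cW$ and has finite rank, so $u_j\in\cD$.

Let $F_k$ be the projection onto the span of $u_1,\ldots,u_k$. Then $\norm{F_k^\perp a^\ast F_k}_2^2\geq Q(F_k)=k$. With $c=\norm{Ka^\ast K^\perp}_2^2$, this gives
$$\sum_{i\leq k<j}\abs{\langle au_j,u_i\rangle}^2\geq k-c.$$
The operator $X=(1+t^2A^\ast A)^{-1}-K$ satisfies $Xu_j=x_ju_j$, where $x_j=(1+t^2s_j^2)^{-1}$ is nondecreasing in $j$. For $i<j$ we have $(x_j-x_i)^2\geq\sum_{i\leq k<j}(x_{k+1}-x_k)^2$. Therefore
$$\norm{[a,X]}_2^2\geq\sum_{i<j}(x_j-x_i)^2\abs{\langle au_j,u_i\rangle}^2\geq\sum_k(k-c)_+(x_{k+1}-x_k)^2.$$

Since $A\in\Sch_2$, we have $js_j^2\to0$. Hence $s_{4k}\leq s_k/2$ for infinitely many $k$. Take such a $k\geq2c$ and $t=1/s_k$. Then $x_{4k}-x_k\geq\frac45-\frac12=\frac3{10}$, and the Cauchy--Schwarz inequality yields
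$$\norm{[a,X]}_2^2\geq\frac k2\sum_{j=k}^{4k-1}(x_{j+1}-x_j)^2\geq\frac k2\cdot\frac{1}{3k}\left(\frac3{10}\right)^2=\frac3{200}.$$
These values of $t$ tend to infinity, and the lemma is proved.
\end{proof}

\end{document}
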